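\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\g{\gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Rh{\widehat R}
\def\tr{\mathrm{tr}\,}
\def\id{\mathrm{id}}
\def\vol{\mathrm{vol}}
\def\qed{\ifmmode\quad\Box\else$\quad\Box$\fi}
\def\proof{\noindent{\bf Proof.}\hskip2mm}
\def\definition{{\bf Definition.}\hskip2mm}
\def\example{{\bf Example.}\hskip2mm}
\def\leer{\vskip 2.7mm \noindent}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}{Theorem}

\begin{document}
\title{Weak and Infinitesimal Spherical Rank in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Spherical rank can be defined by parallel fields, by Jacobi fields or by a
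 pointwise condition on the curvature tensor. In dimension three the first
 definition is known to force constant curvature. We prove that the second
 one characterizes the locally Sasakian manifolds. The third one, also called
 constant vector curvature one, imposes no restriction on the topology of a
 closed orientable three--manifold: each of them has a metric with $\sec\le1$
 for which every tangent vector lies in a plane of curvature $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

 Along every geodesic of a compact rank one symmetric space, scaled to have
 maximal curvature $1$, there is a parallel normal field which spans a plane
 of curvature $1$ with the geodesic. A manifold with this property is said to
 have positive spherical rank. K.~Shankar, R.~Spatzier and B.~Wilking proved
 in \cite{ssw} that a complete manifold with $\sec\le1$ and positive
 spherical rank is locally symmetric. This is the counterpart in positive
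 curvature of the rank rigidity theorems of \cite{ball}, \cite{bs} and
 \cite{ham}. The opposite bound $\sec\ge1$ was studied by B.~Schmidt,
 K.~Shankar and R.~Spatzier \cite{sss}, who obtained constant curvature in
 dimension three, and S.~Lin \cite{lin} showed that in this dimension no
 curvature bound is needed.

 The hypothesis of these theorems has two natural weakenings. The first
 replaces parallel fields by Jacobi fields. The resulting weak spherical rank
 does not force local symmetry, because it is positive on suitably scaled
 Berger spheres (cf.~\cite{ssw}). B.~Schmidt and J.~Wolfson \cite{sw2} found
 an infinite dimensional family of further examples on $S^3$. In all of them
 the Jacobi fields are supplied by a Killing field of unit length, and it is
 pointed out in the introduction of \cite{sss} that no example with discrete
 isometry group is known.

 The second weakening only asks that every tangent vector lie in a plane of
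 the extremal curvature $\epsilon$. This condition is called constant vector
 curvature, and the classification of the three--manifolds satisfying it was
 begun in \cite{sw1}. For finite volume they are locally homogeneous if
 $\epsilon=-1$, and they split locally as products near their non--flat points
 if $\epsilon=0$ (see also \cite{bes}). The case $\epsilon=1$ was left open.
 The known examples suggest a similar structure theorem, with Sasakian
 manifolds in the place of products.

 We treat both problems in dimension three and find that they have opposite
 answers. The Killing field in the known examples of positive weak rank is
 always present on the universal cover, and no curvature bound is needed to
 produce it:
 \begin{Theorem}
  A complete simply connected Riemannian three--manifold has positive weak
  spherical rank if and only if it is Sasakian.
 \end{Theorem}
 In particular, a simply connected example never has discrete isometry group,
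 although we will see that a quotient can. Another consequence is that a
 closed example is finitely covered by a Seifert fibred space. Under the
 pointwise condition both conclusions fail:
 \begin{Theorem}
  Every closed orientable three--manifold carries a smooth metric with
  $\sec\le1$ for which each tangent vector lies in a plane of curvature $1$.
  The sphere $S^3$ carries a metric with $\sec\ge1$ which has the same
  property and a finite isometry group.
 \end{Theorem}
 We make no claim about higher dimensions, and we do not know whether the
 first part of Theorem 2 extends to non--orientable manifolds.

 Both proofs rest on the fact that a Sasakian structure is a parallel
 K\"ahler form on the metric cone, as in C.~B\"ar's description of Killing
 spinors \cite{baer}. For Theorem 1 we turn the rank condition into an
 overdetermined equation for the vector field spanning the nullity of the
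 curvature of the cone. Its integrability condition yields a K\"ahler form
 wherever the cone is not flat, and a variation of geodesics carries this form
 across the flat part. For Theorem 2 we use that a flat cone has K\"ahler forms
 of both orientations. Two concentric Sasakian shells of opposite orientation
 suffice to smooth a cone singularity, and we apply this to branched covers of
 $S^3$. The scheme of smoothing the pulled back metric on a branched cover is
 that of M.~Gromov and W.~Thurston \cite{gt}. Gluing metrics with nullity
 along regions of constant curvature is familiar from the case $\epsilon=0$
 (cf.~\cite{bes}).

\section{Spherical Rank and Curvature Nullity}

 Manifolds are smooth and connected, and geodesics have unit speed. We use the
 convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and put
 $$
  \Rh(X,Y)Z \;:=\; R(X,Y)Z-\la Y,Z\ra X+\la X,Z\ra Y\,.
 $$
 \leer
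 \definition
 A Riemannian manifold has positive \textit{infinitesimal spherical rank} if
 for every unit vector $v$ there is a vector $w\ne0$ orthogonal to $v$ with
 $\Rh(w,v)v=0$. A complete manifold has positive \textit{weak spherical rank}
 if along every geodesic $\g:\R\to M$ there is a normal Jacobi field
 $J\not\equiv0$ with $\Rh(J,\g')\g'\equiv0$.
 \leer
 If $\sec\le1$ or $\sec\ge1$, the symmetric operator $\Rh(\cdot,v)v$ is
 semidefinite. Then $\Rh(w,v)v=0$ is equivalent to $\sec(v,w)=1$, and we
 recover the notions discussed in the introduction. A field $J$ as in the
 definition satisfies $J''+J=0$. Since its zeros are isolated, positive weak
 rank implies positive infinitesimal rank.

 From now on $M$ has dimension three. We write $\times$ and $\det$ for the
 cross product and the volume form of a local orientation.

 \begin{Lemma}\label{point}
  $M$ has positive infinitesimal spherical rank if and only if at every point
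  there are a number $f$ and a unit vector $\xi$ with
  \begin{equation}\label{curv}
   \Rh(X,Y)Z\;=\;-f\,\det(\xi,X,Y)\;\xi\times Z\,.
  \end{equation}
  In this case $f=\frac12\mathrm{scal}-3$, and the plane with unit normal $n$
  has curvature $1+f\la\xi,n\ra^2$.
 \end{Lemma}
 \proof
 In dimension three $\Rh(X,Y)Z=-E(X\times Y)\times Z$ with the symmetric
 endomorphism $E=(\frac12\mathrm{scal}-1)\,\id-\mathrm{Ric}$. Hence
 $\la\Rh(w_1,v)v,w_2\ra=\la E(w_1\times v),w_2\times v\ra$, and the rank
 condition says that the bilinear form of $E$ is degenerate on every plane
 $v^\perp$. The determinant of this restriction is $\la\mathrm{adj}(E)v,v\ra$.
 So the condition is $\mathrm{adj}(E)=0$, i.~e.~$E=f\,\xi\otimes\xi$.
 \qed
 \leer
 The function $f$ is smooth. On the open set $U:=\{f\ne0\}$ the vector $\xi$ is
 unique up to sign, and locally it can be chosen smoothly. We call it the
 nullity field. If $v\ne\pm\xi$ is a unit vector at a point of $U$, then by
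 (\ref{curv}) the kernel of $\Rh(\cdot,v)v$ on $v^\perp$ is spanned by the
 component of $\xi$ normal to $v$. The next lemma is a well--known property of
 nullity distributions (cf.~\cite{maltz}, \cite{sw1}), and we include its short
 proof.

 \begin{Lemma}\label{leaves}
  Let $M$ be complete with positive infinitesimal spherical rank. A geodesic
  which is tangent to $\xi$ at one point of $U$ stays in $U$ and is tangent to
  $\pm\xi$ for all times. The endomorphism $C:=\nabla\xi$ of $\xi^\perp$ has no
  real eigenvalue and satisfies
  \begin{equation}\label{ricc}
   \nabla_\xi C+C^2+\id\;=\;0\,.
  \end{equation}
 \end{Lemma}
 \proof
 By the second Bianchi identity $E=f\,\xi\otimes\xi$ is divergence free. This
 gives $\nabla_\xi\xi=0$ and $\xi f=-f\,\tr C$ on $U$, and (\ref{ricc}) follows
 from $R(X,\xi)\xi=X$ for $X\perp\xi$. Let $\g'(0)=\xi$. On the maximal
 interval around $0$ on which $\g$ stays in $U$ it is an integral curve of
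 $\xi$. In a parallel frame the solution of $B'=CB$, $B(0)=\id$ is invertible
 and satisfies $B''=-B$. Thus $B=\cos t\;\id+\sin t\;C(0)$, and $f\det B$ is
 constant. As $\det B$ is bounded, $|f|$ is bounded away from zero, so the
 interval is all of $\R$. Finally, a real eigenvalue of $C(0)$ would make
 $B(t)$ singular for some $t$.
 \qed

\section{Sasakian Manifolds and the Cone}

 The tensor $\Rh$ is the curvature tensor of the cone
 $(\R^+\times M,\,dr^2+r^2g)$. If $M$ is oriented, the bundles of self--dual
 and anti--self--dual 2--forms of the cone both restrict to $TM$ along $r=1$,
 and the Levi--Civita connection induces on them the two connections
 $$
  \nabla^\pm_XY\;:=\;\nabla_XY\pm X\times Y\,.
 $$
 We only need the following properties, which can be read off from this
 formula. Both connections preserve the metric and the cross product, the
 velocity of a geodesic is parallel for both, and reversing the orientation
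 interchanges them. Their curvature is
 \begin{equation}\label{rplus}
  R^\pm(X,Y)Z\;=\;R(X,Y)Z+(X\times Y)\times Z\;=\;\Rh(X,Y)Z\,.
 \end{equation}
 \leer
 \definition
 A Riemannian three--manifold is \textit{Sasakian} if for some orientation it
 has a $\nabla^+$--parallel unit vector field $\xi$, i.~e.~a unit solution of
 $\nabla_X\xi=\xi\times X$. Equivalently, its cone is K\"ahler.
 \leer
 Such a field is a Killing field, and $\Rh(\cdot,\cdot)\xi=0$ by
 (\ref{rplus}). So the image of $E$ lies in $\R\xi$, and (\ref{curv}) holds
 with this $\xi$. All Sasakian metrics used below come from the following
 standard construction.

 \begin{Lemma}\label{bundle}
  Let $\pi:P\to\Sigma$ be a principal $\R$-- or $S^1$--bundle over an oriented
  surface $(\Sigma,h)$ of Gau\ss{} curvature $K$. Let $\theta$ be a non--zero
  constant multiple of a connection form with $d\theta=\pm2\,\pi^*\vol_h$. Then
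  $g=\theta^2+\pi^*h$ is Sasakian with $f=K-4$.
 \end{Lemma}
 \proof
 The vector field $\xi$ dual to $\theta$ is a unit Killing field, so
 $\la\nabla_X\xi,Y\ra=\frac12d\theta(X,Y)=\det(\xi,X,Y)$ for one of the two
 orientations. By O'Neill's formula the horizontal planes have curvature $K-3$.
 \qed
 \leer
 Thus $g$ has $\sec\le1$, $\sec\equiv1$ or $\sec\ge1$ over the points where
 $K\le4$, $K=4$ or $K\ge4$. In the case of the Hopf fibration $\pi:S^3\to S^2$
 we denote the standard connection form by $\theta_0$ and define the area form
 $\omega_0$ by $d\theta_0=2\pi^*\omega_0$. For any metric $h$ on $S^2$ there
 are a number $s>0$ and a 1--form $\beta$ with $\vol_h=s\,\omega_0+d\beta$. The
 lemma then applies to
 \begin{equation}\label{hopf}
  g\;=\;\theta^2+\pi^*h\,,\qquad\theta\;=\;s\,\theta_0+2\,\pi^*\beta\,.
 \end{equation}

\section{The Nullity Field on Manifolds of Positive Weak Rank}

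 In this section $M$ is complete and oriented and has positive weak spherical
 rank. We first show that the nullity field is a Sasakian structure on $U$.
 Then we follow it along geodesics which leave $U$.

\subsection{An Overdetermined Equation}

 We work on an open subset of $U$ on which $\xi$ has been chosen, and we extend
 $C$ by $C\xi=0$. Consider the quadratic form
 $$
  q(v)\;:=\;\det(\xi,v,Cv)\,.
 $$
 It depends only on the component of $v$ in $\xi^\perp$, and there it is
 definite by Lemma \ref{leaves}. In particular, $q$ is an irreducible real
 polynomial on each tangent space. A prime will denote the covariant derivative
 along the geodesic with velocity $v$. So $\xi'$, $\xi''$, $q'$ and $q''$ are
 homogeneous polynomials in $v$ of degrees $1$, $2$, $3$ and $4$.

 \begin{Lemma}\label{over}
  There is a smooth 1--form $\lambda$ such that for all tangent vectors $v$
  \begin{equation}\label{main}
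   q'\;=\;-2\,\lambda(v)\,q\qquad\mbox{and}\qquad
   v\times\big((D_vA)v+|v|^2\xi\big)\;=\;0\,,
  \end{equation}
  where $AX:=CX+\lambda(X)\xi$ and $D_XA:=\nabla_XA+\lambda(X)A$. Along a
  geodesic segment $\g$ in the domain of $\xi$ with $\g'\ne\pm\xi$, the Jacobi
  field of the rank condition is $J=a\,\xi^\perp$, where $\xi^\perp$ is the
  component of $\xi$ normal to $\g'$ and $a'=\lambda(\g')\,a$.
 \end{Lemma}
 \proof
 We have seen that $J=a\,\xi^\perp$ for some smooth function $a$. Because of
 $J''+J=0$ the Wronskian $\det(\g',J,J')=-a^2q(\g')$ is constant. It is not
 zero, since $q(\g')\ne0$ and $J$ does not vanish on an interval. Hence $a$ has
 no zeros, and
 $$
  \frac{a'}a\;=\;-\frac{q'}{2q}\,,\qquad
  \frac{a''}a\;=\;\frac{3q'^{\,2}}{4q^2}-\frac{q''}{2q}\,.
 $$
 The equation $J''+J=0$ is equivalent to $\g'\times\big((a\xi)''+a\xi\big)=0$.
 Multiplying by $4q^2/a$ we obtain
 $$
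  v\times\Big(4q^2\,\xi''-4qq'\,\xi'
  +\big(3q'^{\,2}-2qq''+4q^2|v|^2\big)\,\xi\Big)\;=\;0
 $$
 for all unit vectors $v\ne\pm\xi$. The left hand side is a homogeneous
 polynomial in $v$, so it vanishes identically. Therefore $q$ divides the
 components of $q'^{\,2}\;v\times\xi$. As $q$ is irreducible of degree two and
 $v\times\xi$ is linear, $q$ divides $q'$. This defines $\lambda$, which is
 smooth because multiplication by $q$ is an injective bundle map. Now
 $a'=\lambda(\g')a$, hence $(a\xi)'=a\,A\g'$ and $(a\xi)''=a\,(D_{\g'}A)\g'$.
 This is the second equation of (\ref{main}).
 \qed
 \leer
 The system (\ref{main}) has many solutions on the round sphere, for instance
 the images of the Hopf fibration under projective transformations. Where
 $f\ne0$ its integrability condition is much more restrictive. The calculation
 is carried out in appendix \ref{integr} and gives:

 \begin{Proposition}\label{local}
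  On $U$ we have $\lambda=0$ and $\nabla_X\xi=\varepsilon\,\xi\times X$ with a
  locally constant sign $\varepsilon=\pm1$.
 \end{Proposition}

\subsection{Continuation along Geodesics}

 Nothing is known about the closed set $M\setminus U$, and so far the Sasakian
 structures on different components of $U$ are unrelated. The metrics of
 section \ref{cones} show that under the infinitesimal condition they can even
 have opposite orientations. To relate them we use that the Jacobi fields of
 the rank condition exist along complete geodesics.

 Suppose $U\ne\emptyset$. Choose a small open set $V\subset U$ and orient $M$ so
 that $\nabla^+\xi=0$ on $V$. Let $SV$ be the unit tangent bundle of $V$ and
 consider the submersion
 $$
  \Phi:\;SV\times\R\longrightarrow M\,,\qquad\Phi(v,t)=\g_v(t)\,.
 $$
 The bundle $\Phi^*TM$ carries the pull--back of $\nabla^+$. It has two sections
 which are parallel in the $t$--direction: the velocity $T=\g_v'(t)$, and the
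 $\nabla^+$--parallel transport $\zeta(v,t)$ of $\xi(\g_v(0))$ along $\g_v$.

 \begin{Proposition}\label{cont}
  The section $\zeta$ of $\Phi^*TM$ is $\nabla^+$--parallel.
 \end{Proposition}
 \proof
 By continuity we may restrict to the open dense set where $v\ne\pm\xi$. There
 $e:=T\times\zeta/|T\times\zeta|$ is a smooth unit section, parallel in the
 $t$--direction.

 The component $\zeta^\perp$ normal to $T$ satisfies
 $(\zeta^\perp)'=-T\times\zeta^\perp$, hence $(\zeta^\perp)''+\zeta^\perp=0$.
 Near $t=0$ we have $\zeta=\xi$, so by Lemma \ref{over} and Proposition
 \ref{local} the field $J$ along $\g_v$ is a constant multiple of $\zeta^\perp$
 there. Both fields solve the same linear equation, so this holds for all $t$.
 Thus $\Rh(\zeta,T)T=0$ everywhere. At a point of $\Phi^{-1}(U)$ we have
 $T\ne\pm\xi$ by Lemma \ref{leaves}, and (\ref{curv}) gives
 \begin{equation}\label{perp}
  \la\xi,e\ra\;=\;0\qquad\mbox{on }\Phi^{-1}(U)\,.
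 \end{equation}
 In particular, $\xi\times T$ is a non--zero multiple of $e$. The $t$--derivative
 of (\ref{perp}) is $(\varepsilon-1)\la\xi\times T,e\ra=0$. So $\varepsilon=1$,
 i.~e.~$\xi$ is $\nabla^+$--parallel near the image of any such point.

 Now fix $v$. For $Y\in T_v(SV)$ consider the field $N_Y:=\nabla^+_Ye$ along
 $\g_v$. It lies in the plane $e^\perp$ and satisfies
 \begin{equation}\label{evol}
  \nabla^+_tN_Y\;=\;\Rh(T,\Phi_*Y)\,e\;=\;-f\,\det(\xi,T,\Phi_*Y)\;\xi\times e\,.
 \end{equation}
 We note three properties of these fields.
 \begin{itemize}
  \item[(a)] $N_Y\perp\xi$ whenever $f\ne0$. This is the derivative of
   (\ref{perp}) in the direction $Y$.
  \item[(b)] On an interval without zeros of $N_Y$ the line $\R N_Y$ is
   $\nabla^+$--parallel. Indeed, where $f\ne0$ both $N_Y$ and $\nabla^+_tN_Y$ are
   multiples of $\xi\times e$, and where $f=0$ we have $\nabla^+_tN_Y=0$.
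  \item[(c)] For every $t$ there is a $Y$ with $N_Y(t)\ne0$. Choose $Y$ so that
   the geodesic flow at time $t$ maps it to the vertical vector given by $e$.
   Then $\nabla^+_YT=e$ at time $t$, and $\la N_Y,T\ra=-\la e,\nabla^+_YT\ra=-1$.
 \end{itemize}
 Let $I$ be the set of all $t$ with $\la N_Y(t),\zeta\ra=0$ for every $Y$. It is
 closed, and $0\in I$ by (a). Let $t_1\in I$, and use (c) to choose $Y_1$ and an
 open interval $I_1\ni t_1$ on which $N_{Y_1}$ has no zeros. By (b) we have
 $N_{Y_1}\perp\zeta$ on $I_1$. At all times in $I_1$ with $f\ne0$ the unit
 vectors $\xi$ and $\zeta$ are both orthogonal to $e$ and to $N_{Y_1}$, so
 $\xi=\pm\zeta$. Then (\ref{evol}) shows that $\la N_Y,\zeta\ra$ is constant on
 $I_1$ for every $Y$. Hence $I$ is open, so $I=\R$, and we have also shown that
 $\xi=\pm\zeta$ whenever $f\ne0$.

 It follows that $\Rh(\cdot,\cdot)\zeta=0$ along $\g_v$, and therefore
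 $\nabla^+_t\nabla^+_Y\zeta=0$. Since $\nabla^+_Y\zeta$ vanishes at $t=0$, it
 vanishes for all $t$.
 \qed

\section{Cone Singularities and Geodesic Knots}\label{cones}

 This section provides the two constructions needed for Theorem 2. The first
 removes a cone singularity along a closed geodesic in a region of constant
 curvature $1$. The second realizes an arbitrary knot in $S^3$ as such a
 geodesic.

\subsection{Sasakian Shells}

 For $(\tau,a)\in\R^2\setminus\{0\}$ let $Z(\tau,a)$ be the quotient of
 $(0,\frac\pi4)\times\R^2$, with the metric
 $$
  dr^2+\cos^2r\;dz^2+\sin^2r\;d\vartheta^2
 $$
 of constant curvature $1$, by the translation
 $(z,\vartheta)\mapsto(z+2\pi\tau,\,\vartheta+2\pi a)$. The translations in
 $(z,\vartheta)$ act on it as a group of isometries isomorphic to $S^1\times\R$.
 The space $Z(0,k)$ is a tube around a geodesic with cone angle $2\pi k$, with
 the axis removed. For $\tau\ne0$ the holonomy around the axis is a screw motion
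 (cf.~\cite{tod} for the flat analogue).

 Let $\varepsilon=\pm1$, and let $c(\rho)$ and $\tau(\rho)$ be smooth functions
 on an interval of positive numbers with $c(\rho)>2\rho$ and
 \begin{equation}\label{tau}
  \frac{d\tau}{d\rho}\;=\;\frac\varepsilon2\,
  \Big(\frac{c}{\sqrt{c^2-4\rho^2}}-1\Big)\frac{dc}{d\rho}\,.
 \end{equation}
 With coordinates $\varphi\in\R/2\pi\Z$ and $u\in\R$ we call the metric
 $$
  \frac{d\rho^2}{c^2-4\rho^2}+\rho^2d\varphi^2+(du+\sigma\,d\varphi)^2\,,
  \qquad\sigma\;:=\;\tau+\frac\varepsilon2\Big(c-\sqrt{c^2-4\rho^2}\Big)\,,
 $$
 a \textit{shell} of sign $\varepsilon$. It is invariant under the group
 $S^1\times\R$ of translations in $(\varphi,u)$.

 \begin{Lemma}\label{shell}
  A shell is Sasakian with $f=-\frac c\rho\,\frac{dc}{d\rho}$. Over an interval
  on which $c$ is constant it is equivariantly isometric to a part of
  $Z(\tau,\,c+\varepsilon\tau)$, the radii being related by $\sin2r=2\rho/c$.
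 \end{Lemma}
 \proof
 The first two terms form a metric $h$ with Gau\ss{} curvature
 $K=4-\frac c\rho\frac{dc}{d\rho}$. Equation (\ref{tau}) is equivalent to
 $\frac{d\sigma}{d\rho}=2\varepsilon\rho/\sqrt{c^2-4\rho^2}$, i.~e.~to
 $d(du+\sigma\,d\varphi)=2\varepsilon\,\vol_h$. So Lemma \ref{bundle} applies.
 If $c$ is constant, then so is $\tau$, and $\rho=c\sin r\cos r$ gives
 $\sigma=\tau+\varepsilon c\sin^2r$. In the coordinates $z=u+\tau\varphi$ and
 $\vartheta=c\varphi+\varepsilon z$ the metric becomes
 $$
  dr^2+\sin^2r\cos^2r\,(d\vartheta-\varepsilon\,dz)^2
  +\big(dz+\varepsilon\sin^2r\,(d\vartheta-\varepsilon\,dz)\big)^2
  \;=\;dr^2+\cos^2r\;dz^2+\sin^2r\;d\vartheta^2\,.
 $$
 Increasing $\varphi$ by $2\pi$ translates $(z,\vartheta)$ by
 $2\pi(\tau,\,c+\varepsilon\tau)$.
 \qed
 \leer
 A shell with monotone $c$ changes the cone angle and keeps the curvature on one
 side of $1$, but by (\ref{tau}) it also changes $\tau$. A second shell of the
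 opposite sign can undo the latter change while $c$ keeps moving in the same
 direction.

 \begin{Lemma}\label{fill}
  Let $k>0$, $k\ne1$, and $0<r_0<\frac\pi4$. There is a smooth metric of
  positive infinitesimal spherical rank on an open solid cylinder, invariant
  under the standard action of $S^1\times\R$, which outside a smaller cylinder
  is equivariantly isometric to $\{r_1<r<r_0\}\subset Z(0,k)$ for some
  $r_1<r_0$. It has $\sec\le1$ if $k>1$ and $\sec\ge1$ if $k<1$.
 \end{Lemma}
 \proof
 Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi'>0$ on
 $(1,2)$ and $\chi=1$ on $[2,\infty)$. By the shell from $c_-$ to $c_+$ at scale
 $\delta$ we mean the one with $c(\rho)=c_-+(c_+-c_-)\chi(\rho/\delta)$. Across
 it $\tau$ increases by $\varepsilon\,\Theta(c_-,c_+,\delta)$, where
 $$
  \Theta(c_-,c_+,\delta)\;=\;\frac{c_+-c_-}2\int_1^2\chi'(x)\,
  \Big(\frac{c(\delta x)}{\sqrt{c(\delta x)^2-4\delta^2x^2}}-1\Big)\,dx\,.
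 $$
 For $4\delta<\min(c_-,c_+)$ the function $\Theta$ is continuous, has the sign
 of $c_+-c_-$ and tends to zero with $\delta$.

 Fix $\delta>0$ with $8\delta<\min(1,k)\sin2r_0$. For $c_2$ strictly between $1$
 and $k$ put
 $$
  \tau_1\;:=\;\Theta(c_2,k,\delta)\,,\qquad c_1\;:=\;c_2-2\tau_1\,.
 $$
 As $c_2\to k$ we have $\tau_1\to0$, $c_1\to k$ and
 $\Theta(1,c_1,\frac\delta3)\to\Theta(1,k,\frac\delta3)\ne0$. So we can fix
 $c_2$ so close to $k$ that $c_1>4\delta$, $\,2c_2<3c_1$, the number $c_1-1$ has
 the sign of $k-1$, and $\tau_1$ lies strictly between $0$ and
 $\Theta(1,c_1,\frac\delta3)$. By the intermediate value theorem there is a
 $\delta_1<\frac\delta3$ with $\Theta(1,c_1,\delta_1)=\tau_1$.

 The inner piece is the shell of sign $+1$ from $1$ to $c_1$ at scale
 $\delta_1$, starting with $\tau=0$. For $\rho<\delta_1$ it is a part of
 $Z(0,1)$, so it extends smoothly over the axis. For $\rho>2\delta_1$ it is the
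 part $\sin2r>4\delta_1/c_1$ of $Z(\tau_1,\,c_1+\tau_1)$.

 The outer piece is the shell of sign $-1$ from $c_2$ to $k$ at scale $\delta$,
 starting with $\tau=\tau_1$. For $\rho<\delta$ it is the part
 $\sin2r<2\delta/c_2$ of $Z(\tau_1,\,c_2-\tau_1)$. For $\rho>2\delta$ it has
 $\tau=0$ and is the part $\sin2r>4\delta/k$ of $Z(0,k)$.

 Since $c_1+\tau_1=c_2-\tau_1$ and $4\delta_1/c_1<2\delta/c_2$, the two pieces
 contain a common collar of the same model space. We cut them there, glue them
 equivariantly, and cut off the outer piece at $r=r_0$. In both shells $c$ is
 non--decreasing if $k>1$ and non--increasing if $k<1$. The assertions on the
 curvature follow from Lemmas \ref{shell} and \ref{point}.
 \qed
 \leer
 \definition
 A metric on the complement of a link in a three--manifold has \textit{cone
 angle} $2\pi k$ along a component if a punctured tubular neighbourhood of this
 component is isometric to the quotient of $\{r<r_0\}\subset Z(0,k)$ by a
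 translation $(z,\vartheta)\mapsto(z+l,\,\vartheta+l')$ with $l>0$, the
 $\vartheta$--circles being meridians.

 \begin{Proposition}\label{smooth}
  Let $g$ be a metric of positive infinitesimal spherical rank on the
  complement of a link in a closed three--manifold $M$. Suppose that $\sec\le1$
  and that $g$ has cone angle at least $2\pi$ along each component, or that
  $\sec\ge1$ and that $g$ has cone angle at most $2\pi$ along each component.
  Then $M$ has a smooth metric of positive infinitesimal spherical rank with the
  same curvature bound, which agrees with $g$ outside a tubular neighbourhood of
  the link.
 \end{Proposition}
 \proof
 Along a component with $k=1$ the metric extends smoothly. If $k\ne1$, the
 translation in the definition generates an infinite discrete subgroup of
 $S^1\times\R$. This subgroup acts freely, properly and isometrically on the
 solid cylinder of Lemma \ref{fill}. The quotient is a solid torus whose
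 meridians are the orbits of the unique circle subgroup of $S^1\times\R$, that
 is, the $\vartheta$--circles. Substituting it for the singular tube therefore
 does not change the manifold.
 \qed

\subsection{Knots as Geodesics}

 \begin{Proposition}\label{knot}
  Every knot in $S^3$ is isotopic to a closed geodesic of a Sasakian metric
  which has $\sec\le1$ everywhere and constant curvature $1$ near this geodesic.
 \end{Proposition}
 \proof
 Every knot is isotopic to a Legendrian knot whose Lagrangian projection has
 only transverse double points (cf.~\cite[Chapter 3]{geibook}). In a small
 Darboux chart adapted to the Hopf fibration the Lagrangian projection is $\pi$.
 So we may assume that the knot is an embedded curve $x(t)$ with
 $\theta_0(x')=0$, and that the immersed curve $\pi\circ x$ has only transverse
 double points. Let $\Gamma\subset S^2$ be its image and
 $\Omega_1,\dots,\Omega_m$ the components of $S^2\setminus\Gamma$.

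 There is a metric $h_0$ on $S^2$ which has curvature $4$ near $\Gamma$ and makes
 $\pi\circ x$ a geodesic up to parametrization. To obtain it, identify a
 neighbourhood of each double point with a cap in the sphere of curvature $4$ so
 that both branches become arcs of great circles. Along each remaining arc choose
 tubular coordinates $(y_1,y_2)$ which extend Fermi coordinates of the caps at
 its ends, and take the metric $\cos^2(2y_2)\,dy_1^2+dy_2^2$. Away from $\Gamma$
 extend arbitrarily.

 Next we correct the curvature and the areas by a conformal change. Choose a
 smooth function $\psi$ with regular value $0$ which is negative on $\Gamma$ and
 positive somewhere in each $\Omega_i$, such that $h_0$ has curvature $4$ near
 $\{\psi\le0\}$. Put $\phi=e^{-1/\psi}$ where $\psi>0$ and $\phi=0$ elsewhere.
 With $\Delta=\mathrm{div}\,\mathrm{grad}$ we have
 $$
  \Delta\phi\;=\;\phi\,\big((\psi^{-4}-2\psi^{-3})\,|d\psi|^2
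  +\psi^{-2}\Delta\psi\big)\qquad\mbox{on }\{\psi>0\}\,.
 $$
 So there is a $\psi_0>0$ such that $\Delta\phi\ge0$ and $K_{h_0}=4$ on
 $\{\psi\le\psi_0\}$. For numbers $n_i>0$ let $h$ be the smooth metric which
 equals $e^{2n_i\phi}h_0$ on $\Omega_i$. It agrees with $h_0$ near $\Gamma$, and
 on $\Omega_i$ its curvature is
 $$
  K_h\;=\;e^{-2n_i\phi}\,(K_{h_0}-n_i\,\Delta\phi)\,.
 $$
 This is at most $4$ where $\psi\le\psi_0$, and where $\psi\ge\psi_0$ it tends to
 zero uniformly as $n_i\to\infty$. The area of $\Omega_i$ depends continuously on
 $n_i$ and tends to infinity. For a sufficiently large $s$ we can therefore
 choose the $n_i$ so that
 $$
  K_h\;\le\;4\qquad\mbox{and}\qquad
  \int_{\Omega_i}\vol_h\;=\;s\int_{\Omega_i}\omega_0\quad\mbox{for all }i\,.
 $$
 Write $\vol_h=s\,\omega_0+d\beta$ and let $g$ be the metric (\ref{hopf}). It has
 $\sec\le1$, with constant curvature $1$ near $\pi^{-1}(\Gamma)$.

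 Every closed curve in $\Gamma$ bounds an integral combination of the
 $\Omega_i$, so the integral of $\beta$ over it vanishes. Hence there is a
 function $b$ on $\Gamma$ with $(b\circ\pi\circ x)'=\beta((\pi\circ x)')$. Using
 the circle action of the Hopf fibration put
 $$
  x_\kappa(t)\;:=\;\exp\big(-2i\kappa\,b(\pi(x(t)))/s\big)\cdot x(t)\,,
  \qquad0\le\kappa\le1\,.
 $$
 These curves are immersed because their projection is. They are embedded
 because the two points over a double point are rotated by the same angle. So
 $x_1$ is isotopic to $x$, and by construction $\theta(x_1')=0$. As a horizontal
 lift of a geodesic of $h$, the curve $x_1$ is a geodesic of $g$ up to
 parametrization.
 \qed

\section{Proof of the Theorems}

 It remains to turn the parallel section of Proposition \ref{cont} into a vector
 field on $M$, and to combine the two constructions of section \ref{cones}.
 \setcounter{Theorem}{0}
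 \begin{Theorem}
  A complete simply connected Riemannian three--manifold has positive weak
  spherical rank if and only if it is Sasakian.
 \end{Theorem}
 \proof
 Let $M$ be Sasakian. The normal component $\xi^\perp$ of the Killing field $\xi$
 along a geodesic $\g$ is a Jacobi field with $\Rh(\xi^\perp,\g')\g'=0$. If it
 vanishes identically, then $\g'=\pm\xi$ and every normal Jacobi field has the
 required property.

 Conversely, let $M$ have positive weak spherical rank. If $U$ is empty, $M$ is
 the round sphere, which is Sasakian. Otherwise we use a monodromy argument of
 the kind applied to local Killing fields in \cite{nomizu}. Consider the space of
 germs of $\nabla^+$--parallel vector fields on $M$ with its sheaf topology. It is
 Hausdorff, since two parallel fields on a connected open set which agree at one
 point are equal. Fix $p\in V$ and let $M'$ be the component containing the germ
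 $p'$ of $\xi$ at $p$. We give $M'$ the metric for which the projection to $M$ is
 a local isometry.

 Since $\Phi$ is a submersion, Proposition \ref{cont} shows that near each point
 $(v,t)$ the section $\zeta$ is the pull--back of a local parallel field on $M$.
 The germs of these fields lift every geodesic $\g_v:\R\to M$ starting at $p$ to
 a geodesic of $M'$ starting at $p'$. Thus $\exp_{p'}$ is defined on the whole
 tangent space, and $M'$ is complete by the Hopf--Rinow theorem. Consequently
 $M'\to M$ is a covering, and hence an isometry. Its inverse is a global
 $\nabla^+$--parallel unit vector field.
 \qed

 \begin{Corollary}
  A closed three--manifold of positive weak spherical rank is finitely covered by
  a Sasakian manifold. Unless the curvature is constant, the covering can be
  chosen of degree at most two.
 \end{Corollary}
 \proof
 If $U$ is empty, the universal cover is the round sphere. Otherwise a deck
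 transformation of the universal cover maps $\xi$ to a Killing field which agrees
 with $\pm\xi$ on an open subset of $U$, hence everywhere. So $\xi$ is invariant
 under a subgroup of index at most two. This subgroup preserves the orientation
 because of $\nabla_X\xi=\xi\times X$.
 \qed
 \leer
 Closed Sasakian three--manifolds are Seifert fibred with non--zero Euler number
 \cite{geiges}. So neither the torus nor a closed hyperbolic manifold admits a
 metric of positive weak spherical rank. The sign ambiguity in the corollary does
 occur, and it produces examples of the kind asked for in \cite{sss}.
 \leer
 \example
 Let $h$ be the metric of an ellipsoid with three different axes, scaled so that
 $K>4$ and regarded as a metric on $S^2$ invariant under the antipodal map. In
 (\ref{hopf}) we can choose $\beta$ to be odd under this map. Then
 $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$ covers the antipodal map and sends
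 $\theta$ to $-\theta$, so it generates a free isometric action of $\Z_4$ on
 $(S^3,g)$. The quotient has $\sec\ge1$ and positive weak spherical rank. As
 $f>0$, a Killing field of $g$ commutes with $\xi$ and projects to a Killing field
 of $h$, which is zero. It is therefore a constant multiple of $\xi$. The action
 reverses $\xi$, so the quotient has a finite isometry group.

 \begin{Theorem}
  Every closed orientable three--manifold carries a smooth metric with
  $\sec\le1$ for which each tangent vector lies in a plane of curvature $1$.
  The sphere $S^3$ carries a metric with $\sec\ge1$ which has the same
  property and a finite isometry group.
 \end{Theorem}
 \proof
 By the theorem of H.~Hilden and J.~Montesinos (\cite{hilden}, \cite{mont}) every
 closed orientable three--manifold $M$ is a branched cover of $S^3$ with a knot as
 branch set. Choose a metric on $S^3$ for this knot according to Proposition
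 \ref{knot}, and pull it back to the complement of the preimage of the knot. We
 obtain a metric of positive infinitesimal spherical rank with $\sec\le1$. Along a
 component of the preimage with branching order $k\ge1$ it has cone angle
 $2\pi k$. Proposition \ref{smooth} gives the first assertion.

 The orbifold with underlying space $S^3$ and singular set of order two along the
 figure eight knot is spherical. It is the quotient of the lens space $L(5,2)$ by
 an isometric involution (cf.~\cite{chk}). Proposition \ref{smooth} with
 $k=\frac12$ gives a metric on $S^3$ of positive infinitesimal spherical rank with
 $\sec\ge1$. By construction $U$ consists of two concentric thickened tori, and the
 innermost component of $\{f=0\}$ is a round tube around the knot. If the isometry
 group were infinite, it would contain a circle. This circle would preserve the
 tube and hence its core, the set of points at maximal distance from its boundary.
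 But a circle action on $S^3$ is equivalent to an orthogonal one \cite{ray}, so an
 invariant knot is trivial or a torus knot. The figure eight knot is neither.
 \qed

\appendix
\section{The Integrability Condition}\label{integr}

 Here we deduce Proposition \ref{local} from the equations (\ref{main}). Put
 $\eta:=\la\xi,\cdot\,\ra$, $\,j:=\xi\times\cdot\,$ and $F:=d\lambda$. We apply the
 operator $D_X=\nabla_X+\lambda(X)$ to $\xi$ and to all tensors obtained from it by
 differentiation, so that $A=D\xi$.

 A vector valued quadratic polynomial in $v$ which is everywhere proportional to
 $v$ is the product of $v$ with a linear form. So the second equation of
 (\ref{main}) determines the symmetric part of $(D_XA)Y$ up to a 1--form. The skew
 part is given by
 $$
  (D_XA)Y-(D_YA)X\;=\;R(X,Y)\xi+F(X,Y)\,\xi\;=\;\eta(Y)X-\eta(X)Y+F(X,Y)\,\xi\,.
 $$
 Hence there is a 1--form $\nu$ with
 $$
  (D_YA)Z\;=\;-\la Y,Z\ra\,\xi+\eta(Z)Y+\nu(Y)Z+\nu(Z)Y+\tfrac12F(Y,Z)\,\xi\,.
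 $$
 Differentiating once more we get
 \begin{eqnarray*}
  (D^2_{X,Y}A)Z&=&-\la Y,Z\ra AX+\la AX,Z\ra Y+(D_X\nu)(Y)\,Z+(D_X\nu)(Z)\,Y\\
  &&+\;\tfrac12(\nabla_XF)(Y,Z)\,\xi+\tfrac12F(Y,Z)\,AX\,.
 \end{eqnarray*}
 We insert this into the Ricci identity
 $D^2_{X,Y}A-D^2_{Y,X}A=[R(X,Y),A]+F(X,Y)A$, in which
 $$
  [R(X,Y),A]Z\;=\;[\Rh(X,Y),A]Z+\la Y,AZ\ra X-\la X,AZ\ra Y
  -\la Y,Z\ra AX+\la X,Z\ra AY\,.
 $$
 With $dF=0$ and the abbreviation $P(X,Z):=(D_X\nu)(Z)+\la AX,Z\ra+\la X,AZ\ra$
 the result is
 \begin{eqnarray}
  [\Rh(X,Y),A]Z+F(X,Y)\,AZ
  &=&\big(P(X,Y)-P(Y,X)\big)Z+P(X,Z)Y-P(Y,Z)X\nonumber\\
  &&+\;\tfrac12\big(F(Y,Z)\,AX-F(X,Z)\,AY\big)-\tfrac12(\nabla_ZF)(X,Y)\,\xi\,.
  \label{int}
 \end{eqnarray}

 We first take $Y=\xi$ and $X,Z\perp\xi$. Then $\Rh(X,\xi)=0$, and
 $A\xi=\lambda_0\xi$ with $\lambda_0:=\lambda(\xi)$. For $Z=X$ the component of
 (\ref{int}) in $\xi^\perp$ reads
 $$
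  \tfrac32\,F(X,\xi)\,CX\;=\;\big(P(X,\xi)-2P(\xi,X)\big)X\,.
 $$
 Since $C$ has no real eigenvalue on $\xi^\perp$, this forces $F(\cdot,\xi)=0$.
 Thus $F=F_0\det(\xi,\cdot,\cdot)$ for a function $F_0$, and
 $(\nabla_ZF)(X,\xi)=-F(X,CZ)$. The $\xi$--component of (\ref{int}) now gives
 \begin{equation}\label{P}
  P(X,Z)\;=\;\tfrac12\,F(X,\,\lambda_0Z-CZ)\qquad\mbox{for }X,Z\perp\xi\,.
 \end{equation}

 Next we take an orthonormal basis $X=e_1$, $Y=e_2=je_1$ of $\xi^\perp$ and
 $Z\perp\xi$. Then $\Rh(e_1,e_2)=-fj$ by (\ref{curv}), and with (\ref{P}) the terms
 of (\ref{int}) are
 $$
 \begin{array}{rcl}
  [\Rh(e_1,e_2),A]Z&=&-f\,[j,C]Z+f\,\lambda(jZ)\,\xi\,,\\[1ex]
  P(e_1,e_2)-P(e_2,e_1)&=&\tfrac12F_0\,(2\lambda_0-\tr C)\,,\\[1ex]
  P(e_1,Z)e_2-P(e_2,Z)e_1&=&\tfrac12F_0\,(\lambda_0Z-CZ)\,,\\[1ex]
  F(e_2,Z)Ae_1-F(e_1,Z)Ae_2&=&-F_0\,AZ\,.
 \end{array}
 $$
 The component in $\xi^\perp$ is therefore the following equation between
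 endomorphisms of $\xi^\perp$:
 $$
  -f\,[j,C]+2F_0\,C\;=\;\tfrac12F_0\,(3\lambda_0-\tr C)\,\id\,.
 $$
 The commutator $[j,C]$ is symmetric, whereas the skew part of $C$ is not zero,
 again because $C$ has no real eigenvalue. Hence $F_0=0$ everywhere, and $f\ne0$
 gives $[j,C]=0$. So $C=\alpha\,\id+\varepsilon j$ on $\xi^\perp$ with functions
 $\alpha$ and $\varepsilon$, where $\varepsilon$ has no zeros.

 As $F=0$, the $\xi$--component of (\ref{int}) reduces to $f\,\lambda(jZ)=0$. This
 means $\lambda=\lambda_0\eta$, and then
 $0=d\lambda(e_1,e_2)=\lambda_0\,d\eta(e_1,e_2)=2\varepsilon\lambda_0$ shows that
 $\lambda=0$.

 Finally, $q(v)=\varepsilon\,(|v|^2-\eta(v)^2)$, and the first equation of
 (\ref{main}) becomes
 $$
  0\;=\;q'\;=\;\big(d\varepsilon(v)-2\alpha\varepsilon\,\eta(v)\big)
  \big(|v|^2-\eta(v)^2\big)\,.
 $$
 In particular $\xi\varepsilon=2\alpha\varepsilon$. On the other hand the two
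 components of the Riccati equation (\ref{ricc}) are
 $$
  \xi\varepsilon+2\alpha\varepsilon\;=\;0\,,\qquad
  \xi\alpha+\alpha^2-\varepsilon^2+1\;=\;0\,.
 $$
 We conclude that $\alpha=0$ and $\varepsilon=\pm1$, i.~e.~that
 $\nabla_X\xi=\varepsilon\,\xi\times X$.
 \qed

\end{document}
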